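# The conductivity of a random polycrystal in the limit of infinite anisotropy

Claude

*Autonomous unpublished manuscript*

**Summary.** We consider a three-dimensional polycrystal with cubic grains and independent crystal axes, and let the ratio $\varepsilon$ of the crystal's two conductivities tend to zero. The effective conductivity stays bounded away from zero if the crystal conducts well in two directions, and tends to zero if it conducts well in only one. In the second case, for a family of axis distributions of full support, the decay is slower than every power of $\varepsilon$. This contrasts with the square root law of the plane and of effective medium theory.

**Keywords.** Polycrystal, effective conductivity, stochastic homogenization, horseshoe, oriented percolation.

**2020 Mathematics Subject Classification.** 35B27; 60K35; 74Q20.

# 1. Introduction

Let $\{a_z\}_{z\in\mathbb Z^3}$ be independent random axes (unit vectors of $\mathbb R^3$, up to sign) with a common law $\nu$ such that

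$$(1.1)\qquad \nu\text{ has a density and charges every non-empty open set.}$$

The cubes $Q_z=z+[0,1]^3$ are the grains of a polycrystal, whose local axis is $a(x)=a_z$ on $Q_z$. For $0<\varepsilon\le1$, define the conductivity fields

$$(1.2)\qquad A^{\rm lay}=\varepsilon\, a\otimes a+(I-a\otimes a),\qquad A^{\rm fib}=a\otimes a+\varepsilon(I-a\otimes a).$$

The first describes a **layered** crystal such as graphite. The second describes a **fibrous** crystal, which conducts well only along its axis. For either field $A$, put $\mathcal E(u;D)=\int_D\nabla u\cdot A\nabla u$. The **effective conductivity** is the symmetric matrix $\sigma(\varepsilon)$ given by

$$(1.3)\qquad \xi\cdot\sigma\xi=\lim_{R\to\infty}\frac1{|RD|}\,\mathbb E\inf\big\{\mathcal E(u;RD):\ u-\xi\cdot x\in C_c^\infty(RD)\big\}.$$

The limit exists and is the same for every open parallelepiped $D$; see Dal Maso and Modica [6]. By subadditivity, the expression under the limit is at least $\xi\cdot\sigma\xi$ whenever $RD$ is a cube made of whole grains.

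If $\nu$ is uniform, $\sigma$ is scalar. The arithmetic mean bound and the bound of Avellaneda, Cherkaev, Lurie and Milton [2] then give, up to factors $1+o(1)$ as $\varepsilon\to0$,

$$(1.4)\qquad \sqrt{2\varepsilon}\le\sigma^{\rm lay}\le\tfrac23,\qquad 2\varepsilon\le\sigma^{\rm fib}\le\tfrac13.$$

All four bounds are attained by specially designed isotropic polycrystals (Schulgasser [14, 15]). So isotropy alone cannot decide, for either crystal, whether the limiting medium conducts. Bruggeman's effective medium approximation [3] predicts

$$(1.5)\qquad \sigma^{\rm lay}\to\tfrac12,\qquad \sigma^{\rm fib}\sim\sqrt{\varepsilon/2}.$$

In the plane the square root is exact: Dykhne's duality [10] gives $\det\sigma=\varepsilon$ whatever the law of the axes. In space, Dreizin and Dykhne [8] discussed the problem heuristically. We know of no proof that decides, for independent grains, whether either limit is zero. Our first result decides both.

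**Theorem 1.1.** *Assume (1.1).*

(i) *There is $c>0$ such that $\sigma^{\rm lay}(\varepsilon)\ge cI$ for all $\varepsilon$.*

(ii) *$\sigma^{\rm fib}(\varepsilon)\to0$ as $\varepsilon\to0$.*

**Remark.** Take any crystal with principal conductivities $\lambda_1\ge\lambda_2\ge\lambda_3>0$, and rotate it uniformly and independently in each grain. Monotonicity gives $c\lambda_2\le\sigma\le\lambda_1\sigma^{\rm fib}(\lambda_2/\lambda_1)$. Hence $\sigma/\lambda_1\to0$ if and only if $\lambda_2/\lambda_1\to0$.

Our second result shows that the convergence in (ii) need not obey any power law. Call an axis *positive* if its three components are non-zero and have the same sign. Let $\nu_+$ be the uniform law on positive axes.

**Theorem 1.2.** *There is $p_0>0$ with the following property. Let $\nu=(1-p)\nu_++p\nu'$, where $0<p\le p_0$ and $\nu'$ satisfies (1.1). Then, for every $\gamma>0$ and all sufficiently small $\varepsilon$,*

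$$\sigma^{\rm fib}(\varepsilon)\ge\varepsilon^\gamma I.$$

Thus all three eigenvalues of $\sigma^{\rm fib}$ tend to zero, and all three are $\varepsilon^{o(1)}$. The theorem includes laws with smooth positive densities. It does not include the uniform law, for which we have not determined the rate. The special form of $\nu$ is used only in Proposition 3.1.

For general background on polycrystals, see Milton [12]. Section 2 proves Theorem 1.1, and Section 3 proves Theorem 1.2. Each begins with an outline. Throughout, $u$ is a smooth function on $\mathbb R^3$, and $c,C$ are positive constants that may change from line to line.

# 2. Proof of Theorem 1.1

## 2.1. Outline

Both of our lower bounds come from a comparison with a percolation network. The comparison uses the disjoint path method for random resistors, as in Chayes and Chayes [4].

**Proposition 2.1.** *For each $\rho\ge1$ there is $\theta(\rho)>0$ with the following property. Suppose that each edge of $\mathbb Z^3$ is open with probability at least $1-\theta(\rho)$, and that sets of edges at distance greater than $\rho$ are independent. Let $P$ be an invertible matrix and $K,\kappa<\infty$. Let $U_v$ be the average of $u$ against a random probability measure on the ball $B(Pv,K)$. Suppose that*

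$$(2.1)\qquad |U_v-U_w|^2\le\kappa\,\mathcal E(u;B(Pv,K))$$

*for all $u$ and all open edges $vw$. Then $\sigma\ge(c/\kappa)I$, where $c$ depends only on $P$ and $K$.*

The upper bound is geometric. Almost surely no axis has a zero component. A *chord* of a grain is a maximal segment of the grain parallel to its axis. A *fibre* is a maximal chain of chords in which consecutive chords meet, from opposite sides, at a point of an open face. A fibre stops if it hits an edge.

**Proposition 2.2.** *For each point $x$ inside a grain, the fibre through $x$ is almost surely bounded.*

The reason is that fibres get caught in spirals. The picture of traps for the current goes back to [8].

## 2.2. Proof of Proposition 2.1: The network

Let $|\xi|=1$ and write $\xi\cdot Pv=\sum_i\ell_iv_i$. We may assume that $|\ell_1|=\max_i|\ell_i|\ge c$. Put $D_n=P((-n,n)^3)$, and let $u=\xi\cdot x$ outside $D_n$. Choose an integer $K'$, independent of $n$, such that $B(Pv,K)$ misses $D_n$ when $|v_1|=n+K'$. Consider the lattice rectangles

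$$[-n-K',n+K']\times[0,n]\times\{j\},\qquad 0\le j\le n.$$

In each rectangle, a self-avoiding dual path from top to bottom has some length $m>n$, and there are at most $Cn3^m$ such paths of length $m$. A given one crosses at least $m/2$ closed edges with probability at most $2^m\theta^{c(\rho)m}$. If $\theta$ is small, then with probability tending to one this happens for no path in any of the rectangles. By Menger's theorem, each rectangle then has at least $n/2$ edge-disjoint open crossings from left to right.

Along each crossing, $U$ changes by at least $2n|\ell_1|-n|\ell_2|-2K\ge cn$. Sum over the crossings, and apply the Cauchy–Schwarz inequality and (2.1):

$$cn^3\le\sum_{vw\text{ open}}|U_v-U_w|\le Cn^{3/2}\kappa^{1/2}\big(\mathcal E(u;D_n)+Cn^2\big)^{1/2}.$$

The sum is over edges of the rectangles, and the term $Cn^2$ accounts for the parts of the balls outside $D_n$. Now use (1.3). ∎

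## 2.3. Proof of Proposition 2.2: The traps

We first describe how to steer a fibre. Let $\mathcal C_i$ be the open set of axes whose components satisfy $0<a_j<a_i/10$ for $j\ne i$. Suppose that a point is about to cross $Q_z$ from the position $z+y$, where $y\in[0,1]^3$ and $\min_jy_j=0$.

If $y_i$ is the largest coordinate and $a_z\in\mathcal C_i$, the point moves on to $Q_{z+e_i}$. Its $i$-th relative coordinate is reset to zero, and the others increase by at most $0.1$. After two such steps all relative coordinates are at most $0.2$. A third step with axis in $\mathcal C_i$, for any $i$ we like, moves the point to the neighbouring cube in direction $e_i$, with relative coordinates at most $0.3$.

Now follow the fibre from $x$ in one direction, revealing axes as it enters new grains. Suppose that it reaches the plane $\{x_1=m\}$ for the first time, where $m$ is an integer larger than the first coordinate of $x$. No axis beyond this plane has been revealed. With probability at least $c$, the fibre either stops on an edge or makes three steering steps, the last in direction $e_1$.

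In the second case, translate so that it enters $Q_0$ at $(0,s,t)$, with $0\le s,t\le0.3$. The following four grains are still unrevealed. Consider the directions listed for their axes.

| grain | $(0,0,0)$ | $(1,0,0)$ | $(1,-1,0)$ | $(0,-1,0)$ |
|---|---|---|---|---|
| axis | $(10,5,3)$ | $(1,-1,0)$ | $(1,1,0)$ | $(-1,10,0)$ |

With these axes the fibre reaches $(1,d,h)$, where $d\in[0.5,0.8]$ and $h\in[0.3,0.6]$. It then visits

$$(1+d,0,h),\quad(1,-d,h),\quad(1-d/10,0,h),\quad(1,d/20,h+0.03d).$$

For all sufficiently close axes, each turn multiplies $d$ by a factor less than $1/10$ and changes the height by at most $d/10$. So the fibre spirals towards the common edge and never leaves these four grains.

By (1.1), a fibre that reaches $\{x_1=m\}$ therefore fails to reach $\{x_1=m+6\}$ with conditional probability at least $c$. Hence $x_1$ is almost surely bounded above on the fibre. Reflections and permutations of the coordinates preserve (1.1), and give the other five bounds. ∎

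## 2.4. The layered crystal

Almost surely, the axes of any two adjacent grains and the normal to their common face are linearly independent. In this subsection $C$ may depend on finitely many axes, but not on $u$ or $\varepsilon$.

Let $J_z$ be the open interval of values of $a_z\cdot x$ inside $Q_z$. For $t\in J_z$, let $f_z(t)$ be the mean of $u$ on the slice $Q_z\cap\{a_z\cdot x=t\}$. If $t$ ranges over a compact interval $J\subset J_z$, these slices are convex polygons with inradius bounded below. The planar trace and Poincaré inequalities, integrated in $t$, give

$$(2.2)\qquad \int_{\partial Q_z\cap\{a_z\cdot x\in J\}}|u-f_z(a_z\cdot x)|^2\le C\,\mathcal E(u;Q_z).$$

On the face shared by $Q_z$ and $Q_w$, the functions $a_z\cdot x$ and $a_w\cdot x$ are coordinates. Each point of the open face thus has a neighbourhood of the form $J\times J'$. Applying (2.2) on both sides, we get

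$$(2.3)\qquad \int_J\int_{J'}|f_z(t)-f_w(t')|^2\,dt'\,dt\le C\,\mathcal E(u;Q_z\cup Q_w).$$

This controls the variance of $f_z$ on $J$. It also controls the difference between the means of $f_z$ on $J$ and of $f_w$ on $J'$.

Every slice meets an open face, so every $t\in J_z$ is interior to such an interval $J$. By chaining overlapping intervals, the variance of $f_z$ on any compact subinterval of $J_z$ is at most $C$ times the energy in $Q_z$ and its six neighbours.

Let $U_z$ be the mean of $f_z$ on the middle half of $J_z$. We conclude that, for adjacent $z$ and $w$,

$$|U_z-U_w|^2\le C\,\mathcal E(u;B(z,5)).$$

The best constant $C$ is almost surely finite and depends only on the grains meeting this ball. Declare $zw$ open if it is at most $\kappa$. For large $\kappa$, Proposition 2.1 applies with $P=I$ and proves (i).

## 2.5. The fibrous crystal

Let $D=(-R,R)^3$ with $R\in\mathbb N$, and let $|\xi|=1$. Let $g$ be the component of $a\cdot\xi$ that is orthogonal in $L^2(D)$ to all $a\cdot\nabla\varphi$ with $\varphi\in C_c^\infty(D)$. Letting $\varepsilon\to0$ in the subadditive bound gives

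$$(2.4)\qquad \limsup_{\varepsilon\to0}\xi\cdot\sigma^{\rm fib}\xi\le\frac{\mathbb E\|g\|_2^2}{|D|}.$$

The current $j=ga$ is divergence free in $D$, and $\|g\|_2^2=\int_Dj\cdot\xi$. In each grain, $g$ has a version that is constant on chords. Its boundary values are locally square integrable on open faces, and the normal components of $j$ agree across each interior face.

Let $G$ be the set of points of $D$ whose fibre does not meet $\partial D$. Let $\varphi$ be Lipschitz on $\overline D$ and vanish near all edges. Integration along chords gives

$$(2.5)\qquad \int_Gj\cdot\nabla\varphi=0.$$

Indeed, $1_G$ is constant on fibres, so the terms on interior faces cancel, and there is no term on $\partial D$.

Edges have zero capacity, so such functions $\varphi$ approximate $\xi\cdot x$ in $H^1(D)$. Hence $\int_Gj\cdot\xi=0$, and

$$\|g\|_2^2=\int_{D\setminus G}j\cdot\xi\le\|g\|_2\,|D\setminus G|^{1/2}.$$

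By Proposition 2.2 and stationarity, $\mathbb E|D\setminus G|/|D|\to0$ as $R\to\infty$. Together with (2.4), this proves (ii).

# 3. Proof of Theorem 1.2

## 3.1. Outline

From now on the crystal is fibrous. Although almost every fibre is bounded, exceptional fibres travel far. We use them to join rare arrangements of grains, which we call *mixers*.

A mixer contains a horseshoe whose transverse dimension is close to two. After thickening by $\sqrt\varepsilon$, the fibres running from one horseshoe to another have cross-section at least $\varepsilon^\eta$, with $\eta$ small. That chaotic field lines amplify a weak transverse conductivity is an idea of Rechester and Rosenbluth [13], who considered volume-preserving fields.

Let the *level* of $x$ be $x_1+x_2+x_3$, and let *layer* $n$ consist of the cubes $Q_z$ with $z$ of level $n$. The lower faces of these cubes form a staircase surface $\Sigma_n$, and their upper faces form $\Sigma_{n+1}$. Orthogonal projection identifies each $\Sigma_n$ with the plane $(1,1,1)^\perp\cong\mathbb R^2$. The cubes of a layer project to hexagons that tile this plane. If a cube has a positive axis, sliding along its chords defines a piecewise affine homeomorphism of its hexagon that fixes the boundary.

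A *passage* is a finite composition of maps that slide a relatively open set along chords. Each map goes either through positive cubes of one layer, or through one cube between two open faces transverse to its axis. A passage $\Psi$ is injective, open and locally bi-Lipschitz. If it uses only cubes in $W$, then the Cauchy–Schwarz inequality on chords gives

$$(3.1)\qquad \int_S|u\circ\Psi-u|^2\le C(\Psi,S)\,\mathcal E(u;W)$$

for each compact subset $S$ of its domain.

Given a scale $r$, a curve is *large at* $\zeta$ if it lies in the closed disc $B(\zeta,3r)$ and has diameter at least $r$. Two parametrized curves *cross* if any two curves sufficiently close to them in the uniform norm intersect.

**Proposition 3.1.** *For each $\theta>0$ there are an integer $r\ge2$ and $p_0>0$ such that the following holds, with $T=r^2$, whenever $\nu=(1-p)\nu_++p\nu'$ and $p\le p_0$.*

*Let $N\ge1$ and $\zeta,\zeta'\in r\mathbb Z^2$, with $\|\zeta-\zeta'\|_\infty\le2Nr$. Let $\Gamma\subset\Sigma_0$ be large at $\zeta$, and let $\Gamma'\subset\Sigma_{(2N+1)T}$ be large at $\zeta'$. With probability at least $1-\theta$, a passage carries a subcurve of $\Gamma$ to a curve crossing $\Gamma'$. It uses only cubes between the two surfaces whose hexagons lie in $B(\zeta,5Nr+10T)$.*

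We prove this in Subsection 3.2. The mixers are built in Subsection 3.3, the resistance between two of them is estimated in Subsection 3.4, and the network is assembled in Subsection 3.5.

## 3.2. Proof of Proposition 3.1: The spreading of curves

Curves spread under random planar flows because their distant points move almost independently. This mechanism is familiar from Cranston, Scheutzow and Steinsaltz [5] and Dolgopyat, Kaloshin and Koralov [7].

**Lemma 3.2.** *Let all axes have law $\nu_+$, let $T=r^2$, and let $\Phi_T:\Sigma_0\to\Sigma_T$ be the resulting homeomorphism. Given $\theta_1>0$, the following holds for all large $r$ and all curves $\Gamma,\Gamma'$ that are large at the same point $\zeta$.*

(a) *There is an event of probability at least $1-\theta_1$ on which $\Phi_T\Gamma$ has a subcurve large at each point of $\zeta+r\{-2,\dots,2\}^2$. It depends only on the cubes of layers $0,\dots,T-1$ whose hexagons lie in $B(\zeta,10r)$.*

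(b) *With probability at least $1-\theta_1$, the curve $\Phi_T\Gamma$ crosses $\Gamma'$.*

*Proof.* Join each hexagon map to the identity by an isotopy that fixes the boundary. This gives a continuous family of homeomorphisms $\Phi_t$, $0\le t\le T$.

*One point.* A moving point visits one new cube in each layer. Its relative entry positions therefore form a Markov chain; ties between faces or coordinates are broken by the smallest index.

Make the three steering steps of Subsection 2.3, the third in any direction $e_i$. The exit point of a fourth step then has density bounded below on $[\frac12,1]^2\times\{1\}$. So, from any start, the four-step law has a component of fixed positive mass under which the final relative position is uniform on a fixed square and $i$ is uniform on $\{1,2,3\}$. These two variables are independent of each other and of the first two steps.

The regeneration construction [1] now splits the motion into i.i.d. pieces whose lengths have geometric tails. Donsker's theorem applies, uniformly in the starting point. The projected drift is zero by permutation symmetry. The covariance is non-degenerate because of the independent choices of $i$. Reflection through the origin gives the same conclusion for backward motion.

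*Several points.* Fix $n$. On each curve mark $2n$ points at mutual distances at least $r/(2n)$. Move the points of $\Gamma$ forward from time $0$, and those of $\Gamma'$ backward from time $T$. Rescale space by $r$ about $\zeta$, and time by $T$.

Along any sequence $r\to\infty$ for which the marked points converge, these trajectories converge to independent forward and backward Brownian motions. To see this, first run them in independent environments. Their Brownian limits almost surely never meet at equal times. For a forward and a backward motion, this follows on $[0,\frac12]$ by conditioning on the position of the backward motion at time $0$ and using absolute continuity of the bridge; the other half is symmetric. Hence, with probability tending to one, the trajectories use disjoint sets of cubes. Restricted to that event, their joint law is the same as in a common environment.

By compactness, it remains to find suitable open events for the limiting motions, with probabilities tending to one as $n\to\infty$, uniformly in the starting points.

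*Proof of (a).* With probability at least $c$, a forward motion stays in the open disc of radius $9$ and ends within $1/10$ of a given point of $\{-2,\dots,2\}^2$. All $25$ targets are reached in this way with probability at least $1-25(1-c)^{2n}$. In that case $\Phi_T\Gamma$ has diameter greater than $2r$. Follow it from the point near a target until it first reaches distance $r$ from that point. This gives the required subcurve.

*Proof of (b).* Identify the plane with $\mathbb C$. Fix continuous paths $z_1,z_2,w_1,w_2$ on $[0,1]$ such that $z_i(0)=w_j(1)=0$, $|z_i-w_j|\ge100$ throughout, and the argument of

$$(3.2)\qquad \frac{(z_1-w_1)(z_2-w_2)}{(z_1-w_2)(z_2-w_1)}$$

increases by at least $20$. For example, let $z_1$ circle $w_1$ many times while the other two are far away. With probability at least $c$, two forward and two backward motions stay at distance less than $4$ from these paths. Among $n$ independent quadruples, one does so with probability at least $1-(1-c)^n$. For that quadruple, the argument of (3.2) increases by more than $4\pi$.

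Suppose nevertheless that $\Phi_T\Gamma$ and $\Gamma'$ are disjoint. Then

$$\Phi_t\Gamma(s)-\Phi_t\Phi_T^{-1}\Gamma'(s')$$

has a continuous argument $\vartheta(s,s',t)$. At the parameters of the four marked points, put

$$\Theta(t)=\sum_{i,j=1}^2(-1)^{i+j}\vartheta(s_i,s_j',t).$$

At time $0$ both backward points lie outside $B(\zeta,4r)$, which contains $\Gamma$. Each sees this disc under an angle less than $\pi$, so $|\Theta(0)|<2\pi$. Likewise $|\Theta(T)|<2\pi$. This contradicts the increase just found. The argument applies unchanged to all sufficiently close curves, so the curves cross. ∎

We now prove the proposition. Give every cube an auxiliary axis of law $\nu_+$. Independently, with probability $p$, call the cube *defective* and replace its axis by one of law $\nu'$.

Choose points $\zeta_0=\zeta,\dots,\zeta_{2N}=\zeta'$ of $r\mathbb Z^2$, with steps of sup-norm at most $r$. A site $(s,t)\in\{0,\dots,N\}^2$ has time $j=s+t$ and centre $\zeta_j+(r(s-t),0)$. Each *reached* site will carry a curve on $\Sigma_{jT}$ that is large at its centre. Initially $(0,0)$ carries $\Gamma$.

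A reached site is *bad* if, in layers $jT,\dots,(j+1)T-1$, either of the following occurs:

- the event of Lemma 3.2(a) fails for its curve and the auxiliary axes;
- a defective cube has its hexagon in the disc of radius $10T$ about its centre.

If a reached site is not bad, the true and auxiliary motions agree near its curve, since a layer moves points by less than $2$. Its successors $(s+1,t)$ and $(s,t+1)$ are then reached, and we assign to them subcurves of the image by a fixed measurable rule.

Centres at the same time lie on a line, with spacing $2r$. Independence at large distances and successive conditioning on the layers show that any $m$ given sites are all bad with probability at most $\beta^m$, where

$$\beta=\theta_1^{1/11}+(200T^3p)^{1/(11r)}.$$

This is as small as we wish if we choose first $\theta_1$, then $r$, then $p_0$.

We finish with the contour argument for oriented percolation (Durrett [9]). If $(N,N)$ is not reached, there is a dual path with distinct edges from the left or top side of the square to its bottom or right side. It has reached sites on its right and unreached sites on its left.

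The value of $s-t$ goes from negative to positive along this path. Hence at least half of its steps go east or south, and a path of length $m$ has at most $2m$ possible starting points. Each east or south step has a bad site on its right, and each site serves at most two such steps. Thus

$$\mathbb P\big((N,N)\text{ is not reached}\big)\le\sum_{m\ge1}2m\,3^m\beta^{m/4}.$$

Finally, apply Lemma 3.2(b) in the last $T$ layers. This adds at most $\theta_1+200T^3p$ to the probability of failure. ∎

## 3.3. Construction of the mixers

Fix an integer $k\ge10$, and put $\mathcal I=\{2,\dots,k-2\}$. Let $F$ be the bottom face $[0,1]^2\times\{0\}$ of $Q_0$. For $i\in\mathcal I$ and $i/k<x<(i+1)/k$, write

$$(3.3)\qquad (x',y')=\Big(kx-i,\ \frac{y+i}{k}\Big).$$

The table assigns axes to distinct cubes. Its last column gives the successive positions of the fibre starting at $(x,y,0)$. The third and fourth rows are used once for each $i\in\mathcal I$.

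| cubes | axis | position afterwards |
|---|---|---|
| $(0,0,0)$ | $(1,0,1)$ | $(1,y,1-x)$ |
| $(j,0,0)$, $1\le j\le k$ | $(k,0,1)$ | $(1+i+x',y,1)$ |
| $(1+i,j,1)$, $0\le j\le1+i$ | $(0,1,1)$ at both ends, $e_2$ between | $(1+i+x',1+i+y,2)$ |
| $(j,1+i,2)$, $0\le j\le1+i$ | $(-1,0,1)$ at both ends, $e_1$ between | $(x',1+i+y,3)$ |
| $(0,j,3)$, $1\le j\le k$ | $(0,-k,1)$ | $(x',1,3+y')$ |
| $(0,0,3)$ | $(0,-1,1)$ | $(x',y',4)$ |
| $(0,0,4)$, then $(-1,0,4)$ | $(-1,0,1)$, then $(1,0,1)$ | $(-x',y',4)$ |
| $(-1,0,j)$, $0\le j\le3$ | $e_3$ | $(-x',y',0)$ |
| $(-1,0,-1)$, then $(0,0,-1)$ | $(-1,0,1)$, then $(1,0,1)$ | $(x',y',0)$ |

So the return map to $F$ contains $k-3$ branches of the baker's map.

Let $F'=[\frac1{2k},1-\frac1{2k}]^2\subset F$. The fibres of these branches that start and end in $F'$ stay away from edges and cross faces transversally. After a small perturbation of the axes, branch $i$ is therefore an affine map $T_i$ close to (3.3), and it is a passage near $F'\cap T_i^{-1}F'$. These compact domains are disjoint, and so are their images. Moreover, $T_i^{\pm1}$ are $2k$-Lipschitz.

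We recall the usual horseshoe construction [11]. Call a segment *horizontal* if it joins the left and right sides of $F'$ and has slope at most $1/2$ in absolute value. Define *vertical* segments likewise. The map $T_i$ sends part of any horizontal segment onto a horizontal segment, and acts as a contraction on the set of such segments. The same holds for $T_i^{-1}$ and vertical segments.

Consequently each past $\omega^-\in\mathcal I^{\mathbb N}$ determines a horizontal segment $h(\omega^-)$, whose points have backward orbits in $F'$ with that itinerary. Each future $\omega^+$ determines a vertical segment $v(\omega^+)$ in the same way. Both depend continuously on the sequence, and they meet in one point $\pi(\omega)$.

The maps $T_i$ contract vertical segments by a factor of at least $2$. Hence a point of $v(\omega^+)$ whose last $n$ steps stay in $F'$ and agree with $\omega^-$ lies within $2^{1-n}$ of $\pi(\omega)$. The same holds with past and future exchanged. Let $\mu$ be the law of $\pi(\omega)$ when all symbols are independent and uniform.

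We add an exit and an entrance, using the unused branch $i=1$. Give the axis $e_3$ to the columns $(2,0,j)$, $j\ge1$, and $(0,2,j)$, $j\le2$. Stop them at a layer above, respectively below, all cubes of the table. Let $\mathbf 2$ denote the constant sequence.

The part of $h(\mathbf 2)$ with $kx-1\in[\frac14,\frac34]$ travels up the first column. In the next cube, the axis $(1,0,2)$ would send one endpoint through the top and the other through a side. Axes $e_3$ above that cube, and $e_1$ beside it, would then separate the endpoints indefinitely. Choose positive axes close enough to these, and arbitrary positive axes in the other cubes that the segment can reach. In this way the segment arrives on $\Sigma_{M+T}$ with endpoints more than $r$ apart, where $M$ is a large multiple of $T$.

In the same way, the part of $v(\mathbf 2)$ with $ky-1\in[\frac14,\frac34]$ is carried backward through the second column to a curve on $\Sigma_{-M}$ with endpoints more than $r$ apart. We call these two curves the *exit curve* and the *entrance curve*.

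We have prescribed finitely many axes, all in layers $-M,\dots,M+T-1$. All the properties above persist on an open set of configurations. We say that there is a *mixer at* $b\in\mathbb Z^3$ if the configuration translated by $-b$ lies in this set. By (1.1), this has probability $\alpha>0$. The objects attached to that mixer carry the subscript $b$.

## 3.4. The resistance between two mixers

Mixers at $b$ and $b'$ are *linked in* $W$ if $W$ contains their cubes, and there are an integer $m$ and a passage $\Phi$ in $W$, from part of $F_b$ to $F_{b'}$, with the following property. Whenever $\omega^-$ and $\omega^+$ both begin with $m$ symbols $2$, there is a point $q$ such that

$$(3.4)\qquad q\in h_b(\omega^-),\qquad\Phi q\in v_{b'}(\omega^+).$$

The point $q$ is required to lie in a fixed compact subset of the domain of $\Phi$.

Put $\delta=\sqrt\varepsilon$, and let $u_\delta(q)$ be the mean of $u$ over the disc of radius $\delta$ about $q$ in its face. Define

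$$U_b=\int u_\delta\,d\mu_b,\qquad\eta=1-\frac{\log(k-3)}{\log(2k)}.$$

**Lemma 3.3.** *If the mixers at $b$ and $b'$ are linked in $W$, there is $\kappa<\infty$ such that*

$$(3.5)\qquad |U_b-U_{b'}|^2\le\kappa\,\varepsilon^{-2\eta}\,\mathcal E(u;W)\qquad\text{for all }u\text{ and all }\varepsilon<1/\kappa.$$

*Proof.* The axes are now fixed. Constants may depend on them, but not on $u$ or $\varepsilon$. Write $\mathcal E=\mathcal E(u;W)$, and take $\delta$ small.

*A random orbit.* Let all symbols of $\omega^\pm$ after the first $m$ be independent and uniform. Write $\mathbf P$ and $\mathbf E$ for this randomness. Let $q_0$ be the leftmost solution of (3.4) in the given compact set, and let $q_1=\Phi q_0$. Continue backward in the first mixer and forward in the second, to obtain an orbit $(q_j)_{j\in\mathbb Z}$. We claim that

$$(3.6)\qquad \mathbf P\big(q_j\in B(x,\delta)\big)\le C\delta^{2-2\eta}\qquad\text{for all }j\text{ and }x.$$

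The domains of the branches are separated, and so are their images. Two sufficiently close orbits therefore use the same next branch and the same previous branch. Their distance grows by a factor at most $2k$ per step, apart from one bounded factor due to $\Phi^{\pm1}$.

So the event in (3.6) determines $n-C$ symbols on each side of time $j$, where $(2k)^n=1/\delta$. All but a bounded number of these symbols are independent and uniform. The probability is thus at most $C(k-3)^{-2n}$, which is (3.6).

*One step.* Let $S$ be a compact subset of the open face $F_b$ or $F_{b'}$. For vectors $e$ parallel to the face with $|e|\le C_0\delta$, we have

$$(3.7)\qquad \int_S|u(x+e)-u(x)|^2\,dx\le C\mathcal E.$$

To see this, follow the path $x\to x+ta\to x+e+ta\to x+e$ inside the adjacent grain, and average over $t\in(0,t_0)$. The first and last legs cost $C\int(a\cdot\nabla u)^2$. The middle leg costs $C\delta^2\int|\nabla u|^2$.

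It follows that

$$g(x)=\delta^{-2}\int_{|e|\le C_0\delta}|u(x+e)-u(x)|^2\,de$$

satisfies $\int_Sg\le C\mathcal E$. Let $\Psi$ be one of the branches, or $\Phi$, or the identity. If $C_0$ is large enough and $|q'-\Psi q|\le\delta$, then $B(q',\delta)\subset B(\Psi x,C_0\delta)$ for all $x\in B(q,\delta)$. Jensen's inequality gives

$$|u_\delta(q')-u_\delta(q)|^2\le C\delta^{-2}\int_{B(q,\delta)}\big(|u\circ\Psi-u|^2+g\circ\Psi\big).$$

By (3.1) and (3.7), the integrand has total integral at most $C\mathcal E$ over the relevant compact set. Take $q=q_j$, sum over the finitely many maps $\Psi$, and use (3.6) with Fubini's theorem. We obtain

$$(3.8)\qquad \mathbf E|u_\delta(q')-u_\delta(q_j)|^2\le C\varepsilon^{-\eta}\mathcal E,$$

both for $q'=q_{j+1}$ and for any random point $q'$ of the face within $\delta$ of $q_j$.

*Summation.* For some $J\le C\log(1/\varepsilon)$, the contraction property in Subsection 3.3 puts $q_J$ within $\delta$ of a point of law $\mu_{b'}$. It also puts $q_{-J}$ within $\delta$ of a point of law $\mu_b$. Summing (3.8) along the orbit gives

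$$|U_b-U_{b'}|^2\le CJ^2\varepsilon^{-\eta}\mathcal E,$$

which implies (3.5). ∎

## 3.5. Completion of the proof

For a large integer $L$, define

$$Pv=L\big(v+r(v_1+v_2+v_3)(1,1,1)\big).$$

Let $W_v$ be the set of points whose projection is within $20L$ of that of $Pv$, and whose level is within $5rL$ of that of $Pv$. The projection of $Pv$ is $L$ times that of $v$, and its level is $L(1+3r)$ times that of $v$. Hence $W_v$ and $W_{v'}$ meet no common grain once $|v-v'|$ exceeds an absolute constant.

The percolation below therefore has a dependence range $\rho$ that does not depend on $r$, $k$ or $L$. Put $\theta=\theta(\rho)$, and choose $r$ and $p_0$ from Proposition 3.1 with $\theta/10$ in place of $\theta$. In particular, $p_0$ does not depend on $k$ or $\nu'$.

Now fix $\nu$ and $k$. Let $M'$ be a multiple of $2T$ that exceeds the diameter of a mixer, and let $L$ be a large multiple of $M'$. The *candidates* for $v$ are the points of $M'\mathbb Z^3\cap B(Pv,L/10)$.

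Let $w=v+e_i$, and condition on the axes of two mixers at candidates $b$ for $v$ and $b'$ for $w$. The exit surface of the first and the entrance surface of the second are separated by $(2N+1)T$ layers, for an integer $N$. The conditioning does not affect these layers. The exit and entrance curves have subcurves that are large at some $\zeta,\zeta'\in r\mathbb Z^2$. For large $L$,

$$3rL\le(2N+1)T\le4rL,\qquad|\zeta-\zeta'|\le2L\le2Nr.$$

By Proposition 3.1, with conditional probability at least $1-\theta/10$, a passage in $W_v$ carries part of the exit curve across the entrance curve. Crossing is stable, and $h_b$ and $v_{b'}$ depend continuously on the symbols. So (3.4) has a solution for all $\omega^\pm$ sufficiently close to $\mathbf 2$. Restricting to compact neighbourhoods of the two original segments keeps these solutions in a compact subset of the domain. Thus the mixers are linked in $W_v$.

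By Lemma 3.3, we can choose a deterministic $\kappa=\kappa(\nu,k,L)$ such that, for every pair of candidates,

$$(3.9)\qquad \mathbb P\big((3.5)\text{ fails with }W=W_v\ \big|\ \text{there are mixers at }b\text{ and }b'\big)\le\theta/5.$$

For each $v$, select uniformly and independently one of the candidates carrying a mixer, and let $U_v$ be its functional $U_b$. If there is none, put $U_v=u(Pv)$. Declare the edge $vw$ open if both selections exist and satisfy (3.5) with $W=W_v$. These events have range $\rho$ and do not depend on $\varepsilon$.

The number $X$ of mixers among the candidates for $v$ is binomial, with mean $\lambda\to\infty$ as $L\to\infty$. By (3.9),

$$\mathbb P(vw\text{ is closed})\le2\,\mathbb P(X<\lambda/2)+\frac4{\lambda^2}\sum_{b,b'}\alpha^2\,\frac\theta5=2\,\mathbb P(X<\lambda/2)+\frac{4\theta}5.$$

This is at most $\theta$ once $L$ is large. Proposition 2.1 now gives $\sigma^{\rm fib}(\varepsilon)\ge c\,\varepsilon^{2\eta}I$ for all small $\varepsilon$. Since $\eta\to0$ as $k\to\infty$, Theorem 1.2 follows. ∎
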